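\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The topological hypothesis for the Ising model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the topological hypothesis, a phase transition occurs exactly where the logarithmic density of the Euler characteristic of the sublevel sets of the Hamiltonian is singular. Cimasoni and Delabays proved this for the nearest neighbour Ising model on~$\Z^d$ with~$d\neq 3,4$. We prove it in all dimensions, and separately for each order of differentiability~$p\ge 3$, a range which is optimal. We also obtain it up to and including the critical point for a class of long-range models. The main tool is a method of images for the two-point function. In dimension three, it yields the bound~$\alpha\le 1/2$ on the high temperature specific heat exponent.
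\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The {\em topological hypothesis\/} goes back to Caiani {\em et al.}~\cite{Cai97}, and is surveyed in~\cite{Kas08}. Its strongest version compares two functions: the pressure~$\psi(\beta)$, and the exponential growth rate~$\sigma(u)$ of the Euler characteristic of the set of configurations with energy per site at most~$u$. It predicts that~$\psi$ is singular at~$\beta$ precisely when~$\sigma$ is singular at~$u=\psi'(\beta)$.

Cimasoni and Delabays~\cite{CD} took up this question for discrete spins. For a large class of models, they proved that~$\psi'$ and~$\sigma'$ are inverse maps and that~$\psi''$ never vanishes. This leaves one way for the hypothesis to fail: $\sigma$ could be smooth at a point where~$\sigma''$ is zero, and hide a transition with divergent specific heat. For the nearest neighbour Ising model, they excluded this in dimension two by Onsager's solution~\cite{Ons44}, and above dimension four by Sokal's bound on the specific heat~\cite{Sok79}. Dimensions three and four remained open.

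A hidden transition requires a specific heat exponent~$\alpha\ge 2/3$ (Lemma~\ref{lem:crit}). Once this is noticed, dimension four is within reach of~\cite{Sok79}. In dimension three, however, Sokal's inequality reads~$\alpha\le\gamma/2$, with~$\gamma$ the susceptibility exponent, and we know of no proof that~$\gamma<4/3$. The present article removes this obstacle.

Our main estimate turns any power law decay of the two-point function into H\"older continuity of the energy (Theorem~\ref{thm:main}). For the standard Ising model on~$\Z^3$, it gives
\begin{equation}\label{eq:half}
|\psi'(\beta)-\psi'(\beta')|\le C\,|\beta-\beta'|^{1/2}\qquad\text{for all }\beta,\beta'\in(0,\beta_c]\,,
\end{equation}
so that~$\alpha\le 1/2$. We deduce that for the nearest neighbour model in every dimension, and for every~$p\ge 3$, the pressure is~$p$ times differentiable at~$\beta$ if and only if~$\sigma$ is~$p$ times differentiable at~$u$ (Theorem~\ref{thm:Ising}). This contains the topological hypothesis, and it is false for~$p=2$. The method also settles the critical point of the chain with couplings~$|x-y|^{-1-\rho}$, another case left open in~\cite{CD}, in the range~$0<\rho<3/4$.

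The proof compares the infinite system with a box of radius~$n$, a topic on which there has been recent progress. The influence of the boundary condition on the critical energy density was bounded by van Engelenburg, Garban, Panis and Severo~\cite[Corollary~1.6]{EGPS} for~$d\ge 4$. For~$d=3$, Pei~\cite[Proposition~1.4]{Pei} obtained the rate~$n^{-c}$ for~$c<1/216$, while our application needs an exponent above~$1/2$. Li, Mei and Xia~\cite[Theorem~1.1]{LMX} bound the magnetization at the centre of a three-dimensional box with plus boundary condition by~$n^{-1/2+o(1)}$. For equal nearest neighbour couplings, this may offer another route to~\eqref{eq:half} with an arbitrarily small loss in the exponent, but we are not aware of such a bound in the literature. Our comparison (Proposition~\ref{prop:images}) is independent of these works. It is an exact inequality for free boundary conditions, valid at all temperatures and for interactions of infinite range, and it gives the rate~$1/n$ on~$\Z^3$.

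Section~\ref{sec:prelim} fixes the setting and quotes what we need from~\cite{CD}. Section~\ref{sec:ineq} collects classical facts about correlations. All new results are in Section~\ref{sec:main}.

\section{The topological hypothesis}\label{sec:prelim}

We use the sign conventions of~\cite{CD}, in which the pressure is concave.

\subsection{The pressure and the function~$\sigma$}

Fix {\em coupling constants\/}~$J_x=J_{-x}\ge 0$ for~$x\in\Z^d$, with~$J_0=0$ and~$|J|\coloneqq\sum_xJ_x<\infty$, such that~$\{x\colon J_x>0\}$ generates~$\Z^d$. Fix also a magnetic field~$h\in\R$. The Ising Hamiltonian of a finite set~$\Lambda\subset\Z^d$ is
\[
H_\Lambda(\omega)=-\sum_{\{x,y\}\subset\Lambda}J_{y-x}\,\omega_x\omega_y-h\sum_{x\in\Lambda}\omega_x\,,\qquad\omega\in\{-1,1\}^\Lambda\,.
\]
We write~$\langle\cdot\rangle_{\Lambda,\beta}$ for the expectation with weights~$e^{-\beta H_\Lambda}$, and set~$\Lambda_n=[-n,n]^d\cap\Z^d$. The {\em pressure\/} and the {\em logarithmic density of the Euler characteristic\/} are
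\[
\psi(\beta)\coloneqq-\lim_{n\to\infty}\frac{1}{|\Lambda_n|}\log\sum_\omega e^{-\beta H_{\Lambda_n}(\omega)}\,,\qquad
\sigma(u)\coloneqq\lim_{n\to\infty}\frac{1}{|\Lambda_n|}\log\chi\big(\{H_{\Lambda_n}\le|\Lambda_n|u\}\big)\,.
\]
Here the sublevel set is finite and discrete, so its Euler characteristic~$\chi$ is its cardinality.

The next statement is contained in Proposition~4.3, Theorem~4.5 and Section~4.4 of~\cite{CD}. The differentiability of~$\psi$ is due to Raoufi~\cite{Rao20}.

\begin{prop}\label{prop:CD}
There is~$a<0$ such that~$\psi'\colon(0,\infty)\to(a,0)$ and~$\sigma'\colon(a,0)\to(0,\infty)$ exist and are mutually inverse decreasing homeomorphisms. Moreover, $\psi''(\beta)<0$ at each~$\beta>0$ where this derivative exists.
\end{prop}

\subsection{The hypothesis, order by order}

As usual, a function is~$p$ times differentiable at a point if its derivative of order~$p-1$ exists near that point and is differentiable at it. It is {\em smooth\/} at the point if this holds for all~$p$. Given~$\beta>0$ and~$u=\psi'(\beta)$, Hypothesis~2.1 of~\cite{CD} is the following assertion.

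\begin{hypo}\label{th}
The pressure is smooth at~$\beta$ if and only if~$\sigma$ is smooth at~$u$.
\end{hypo}

We shall study the finer assertions
\begin{equation}\tag{$\mathrm{T}_p$}
\text{$\psi$ is $p$ times differentiable at $\beta$}\iff\text{$\sigma$ is $p$ times differentiable at $u$}\,.
\end{equation}
If~$(\mathrm{T}_p)$ holds for all large~$p$, then so does Hypothesis~\ref{th}. The hypothesis in turn implies the same equivalence for real analyticity. Indeed, when both functions are smooth, we have~$\psi''(\beta)\sigma''(u)=1$ and the analytic inverse function theorem applies.

\section{Correlation inequalities for Ising ferromagnets}\label{sec:ineq}

In this section, the magnetic field is zero.

\subsection{The two-point function}

We use three inequalities, valid for arbitrary non-negative pair couplings on a finite set. By the two inequalities of Griffiths (see~\cite[Chapter~3]{FV17}), the correlation~$\langle\omega_x\omega_y\rangle$ is non-negative and non-decreasing in each coupling. By the inequality of Lebowitz~\cite{Leb74},
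\begin{equation}\label{eq:Leb}
\langle\omega_x\omega_y\omega_v\omega_w\rangle-\langle\omega_x\omega_y\rangle\langle\omega_v\omega_w\rangle\le\langle\omega_x\omega_v\rangle\langle\omega_y\omega_w\rangle+\langle\omega_x\omega_w\rangle\langle\omega_y\omega_v\rangle
\end{equation}
for any four sites, distinct or not.

In particular, $\langle\omega_x\omega_y\rangle_{\Lambda,\beta}$ increases to a limit~$G_\beta(y-x)$ as~$\Lambda$ increases to~$\Z^d$. As a supremum of continuous non-decreasing functions of~$\beta$, this limit is non-decreasing and left-continuous in~$\beta$. Derivatives of convergent concave functions converge wherever the limit is differentiable, so
\begin{equation}\label{eq:energy}
\psi'(\beta)=\lim_{n\to\infty}\frac{\langle H_{\Lambda_n}\rangle_{\Lambda_n,\beta}}{|\Lambda_n|}=-\frac12\sum_{x}J_x\,G_\beta(x)\,.
\end{equation}
We denote by~$\beta_c$ the infimum of the inverse temperatures with positive spontaneous magnetization.

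\subsection{Monotone couplings and the infrared bound}

Call the couplings {\em monotone\/} if~$J_x\ge J_y$ whenever~$x\neq 0$ and~$|x_i|\le|y_i|$ for all~$i$. Such couplings are invariant under a change of sign of any coordinate. Let~$e_1,\dots,e_d$ be the standard basis of~$\Z^d$.

\begin{ex}\label{ex:models}
The following couplings are monotone. To each of them, we attach an exponent~$r$.
\begin{enumerate}
\item[(a)] {\em Nearest neighbour couplings\/}: $J_x>0$ exactly when~$x\in\{\pm e_1,\dots,\pm e_d\}$. We set~$r=2$, and call the model {\em isotropic\/} if all the~$J_{e_i}$ are equal.
\item[(b)] {\em Power law couplings\/}: $J_x=|x|_1^{-d-\rho}$ for~$x\neq 0$, where~$\rho>0$. We set~$r=\min(\rho,2)$.
\end{enumerate}
\end{ex}

Both families are reflection positive, which has the following classical consequences.

\begin{prop}\label{prop:IR}
For the models of Example~\ref{ex:models} with~$r<d$, we have~$0<\beta_c<\infty$ and there is~$C<\infty$ with the following properties.
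\begin{enumerate}
\item[(i)] For~$\beta_c/2\le\beta<\beta_c$, we have~$G_\beta(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{ik\cdot x}\,\widehat G_\beta(k)\,dk$ with~$0\le\widehat G_\beta(k)\le C|k|^{-r}$.
\item[(ii)] For isotropic nearest neighbour couplings and for power law couplings, $G_{\beta_c}(x)\le C|x|^{r-d}$ for all~$x\neq 0$.
\end{enumerate}
\end{prop}

The first point is the infrared bound of~\cite{FSS76,FILS78}. It implies~$\sum_{z\in\Lambda_n}G_{\beta_c}(z)=O(n^r)$. The second point then follows from the inequality~$G_\beta(x)\le G_\beta(z)$ for~$|z|_1\le|x|_\infty$, due to~\cite{MMS77,Heg77}. A detailed account can be found in~\cite[Section~3]{Pan23}.

\section{The topological hypothesis for Ising ferromagnets}\label{sec:main}

Section~\ref{sub:crit} reduces the hypothesis to a one-sided estimate on the energy. Section~\ref{sub:images} establishes the inequality from which we derive this estimate in Section~\ref{sub:main}. The models of Example~\ref{ex:models} are treated in Section~\ref{sub:Ising}.

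\subsection{The function~$\sigma$ and the energy}\label{sub:crit}

If the second derivative of a concave function vanishes at a point, then the third one must vanish too. This is why a rather weak bound on~$\psi'$ suffices.

\begin{lem}\label{lem:crit}
Fix~$\beta>0$ and a sequence~$t_j\downarrow 0$, and set~$v_j=\psi'(\beta-t_j)-\psi'(\beta)$.
\begin{enumerate}
\item[(i)] If~$v_j=o(t_j^{1/3})$, then~$(\mathrm{T}_p)$ holds at~$\beta$ for all~$p\ge 4$.
\item[(ii)] If~$v_j=O(t_j^{1/2})$, then~$(\mathrm{T}_p)$ holds at~$\beta$ for all~$p\ge 3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a homeomorphism~$f$ between open intervals is~$m\ge 1$ times differentiable at a point, with non-zero first derivative there. Then~$f^{-1}$ is~$m$ times differentiable at the image point, by induction on~$m$ using~$(f^{-1})'=1/(f'\circ f^{-1})$. By Proposition~\ref{prop:CD}, this applies to~$f=\psi'$ and proves the direct implication in~$(\mathrm{T}_p)$.

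For the converse, assume that~$\sigma$ is~$p\ge 3$ times differentiable at~$u=\psi'(\beta)$. By the same fact, it is enough to show that~$\sigma''(u)\neq 0$. Suppose that~$\sigma''(u)=0$. Since~$\sigma''$ is defined and non-positive near~$u$, it has a local maximum at~$u$, so~$\sigma'''(u)=0$. The numbers~$v_j$ are positive and tend to zero, and Proposition~\ref{prop:CD} gives
\[
t_j=\sigma'(u)-\sigma'(u+v_j)\,.
\]
Taylor's formula for~$\sigma'$ now shows that~$t_j=o(v_j^2)$, against the assumption of~(ii). If~$p\ge 4$, it shows that~$t_j=O(v_j^3)$, against the assumption of~(i).
\end{proof}

The function~$u_c\beta-\frac34|\beta-\beta_c|^{4/3}$ considered in~\cite[Section~4.1]{CD} has a smooth Legendre transform. Hence this argument cannot work with~$O(t_j^{1/3})$ in place of~$o(t_j^{1/3})$.

\subsection{A method of images}\label{sub:images}

In this subsection and the next, the couplings are monotone and~$h=0$. Let~$\Theta_n$ be the set of the~$2d$ reflections of~$\Z^d$ in the hyperplanes~$\{x_i=\pm(n+\frac12)\}$, which enclose~$\Lambda_n$.

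\begin{prop}\label{prop:images}
For all~$\beta\ge 0$, $n\ge 0$ and~$x,y\in\Lambda_n$, we have
\[
0\le G_\beta(y-x)-\langle\omega_x\omega_y\rangle_{\Lambda_n,\beta}\le\sum_{\theta\in\Theta_n}G_\beta(\theta y-x)\,.
\]
\end{prop}

The closest classical statement is the Simon--Lieb inequality~\cite{Sim80,Lie80}, whose right-hand side is a sum over the whole boundary of the box instead of~$2d$ terms. Differences between the two-point function and its mirror image were used by Duminil-Copin and Panis~\cite{DP24} to obtain lower bounds at criticality. For nearest neighbour couplings and a single mirror through sites, an inequality of the above type also follows from that of Ding, Song and Sun~\cite{DSS23}, by conditioning on the spins in the mirror.

Our proof is a maximum principle for a family of weakened models. Fix~$\beta$ and~$n$, and write~$\Lambda=\Lambda_n$ and~$K_{v,w}=\beta J_{w-v}$. Given~$\lambda\in[0,1]^\Lambda$, set~$\lambda_v=1$ for~$v\notin\Lambda$ and consider on each finite set~$V\subset\Z^d$ the weights
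\begin{equation}\label{eq:weights}
\exp\Big(\sum_{\{v,w\}\subset V}K_{v,w}\,\lambda_v\lambda_w\,\omega_v\omega_w\Big)\,.
\end{equation}
Let~$F^\lambda(x,y)$ be the two-point function for~$V=\Lambda$, and let~$G^\lambda(x,y)$ be its increasing limit as~$V$ increases to~$\Z^d$. Griffiths' inequalities give~$0\le F^\lambda\le G^\lambda\le 1$ on~$\Lambda\times\Lambda$.

The boundary condition for the maximum principle comes from a variant of the reflection inequality of Messager and Miracle-Sol\'e~\cite{MMS77} and Hegerfeldt~\cite{Heg77}.

\begin{lem}\label{lem:mirror}
Let~$\theta\in\Theta_n$, let~$y\in\Lambda$, and let~$z$ be separated from~$\Lambda$ by the hyperplane of~$\theta$. Then~$G^\lambda(z,y)\le G^\lambda(z,\theta y)$ for all~$\lambda\in[0,1]^\Lambda$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
Take~$V=U\cup\theta U$, where~$U$ is a finite set on the same side of the hyperplane as~$\Lambda$ and contains~$y$ and~$\theta z$. Note that~$\lambda=1$ on~$\theta U$. For~$v\in U$, put
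\[
\eta_v=\omega_{\theta v}\,,\qquad\tau_v=\omega_v\omega_{\theta v}\,,\qquad q_v=\lambda_v\tau_v\in[-1,1]\,.
\]
The map~$\omega\mapsto(\eta,\tau)$ is a bijection onto~$\{-1,1\}^U\times\{-1,1\}^U$, and~$\lambda_v\omega_v=q_v\eta_v$. Since~$K_{\theta v,\theta w}=K_{v,w}$ and~$K_{\theta v,w}=K_{v,\theta w}$, the exponent in~\eqref{eq:weights} equals
\[
\sum_{v\in U}K_{v,\theta v}\,q_v+\sum_{\{v,w\}\subset U,\,v\neq w}\Big[(K_{v,w}-K_{v,\theta w})(1+q_vq_w)+K_{v,\theta w}(1+q_v)(1+q_w)\Big]\eta_v\eta_w\,.
\]
Each coordinate of~$\theta w-v$ is at least as large in absolute value as that of~$w-v$. By monotonicity, $K_{v,w}\ge K_{v,\theta w}$, so the bracket is non-negative. Conditionally on~$\tau$, the spins~$\eta$ therefore form a ferromagnetic Ising model. By Griffiths' first inequality, the function
\[
\omega_z(\omega_{\theta y}-\omega_y)=(1-\tau_y)\,\eta_{\theta z}\eta_y
\]
has non-negative conditional expectation. It remains to average over~$\tau$ and to let~$U$ increase to the half-space.
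\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:images}]
Only the upper bound needs a proof. For~$x\in\Lambda$ and~$z\in\Z^d$, we have
\begin{equation}\label{eq:ODE}
\frac{\partial G^\lambda(x,z)}{\partial\lambda_x}=\sum_{w\in\Z^d}K_{x,w}\lambda_w\big(G^\lambda(w,z)-G^\lambda(x,w)\,G^\lambda(x,z)\big)\,,
\end{equation}
and similarly for~$F^\lambda$ with~$z$ and~$w$ restricted to~$\Lambda$. (This is a differential form of the random walk representations of~\cite{BFS82,Aiz82}.) In finite volume, the identity follows by differentiating~\eqref{eq:weights} and using~$\omega_x^2=1$. All two-point functions are Lipschitz in~$\lambda$, uniformly in~$V$ and in the two sites, because~$|J|<\infty$. Hence the integrated identity passes to the limit by dominated convergence, with a continuous integrand, and~\eqref{eq:ODE} follows.

Fix~$y\in\Lambda$ and define
\begin{align*}
D^\lambda(x)&\coloneqq G^\lambda(x,y)-\sum_{\theta\in\Theta_n}G^\lambda(x,\theta y)&&\text{for }x\in\Z^d\,,\\
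E^\lambda(x)&\coloneqq D^\lambda(x)-F^\lambda(x,y)&&\text{for }x\in\Lambda\,.
\end{align*}
We claim that~$E^\lambda(x)\le 0$ for all~$\lambda$ and~$x$. The proposition is the case~$\lambda\equiv 1$.

Two boundary conditions are available. First, each~$w\notin\Lambda$ is separated from~$\Lambda$ by one of the~$2d$ hyperplanes, so~$D^\lambda(w)\le 0$ by Lemma~\ref{lem:mirror}. Secondly, if~$\lambda_x=0$, then~$\omega_x$ is independent of all other spins. In that case~$G^\lambda(x,\cdot)$ and~$F^\lambda(x,\cdot)$ both equal the indicator function of~$x$, and~$E^\lambda(x)=0$ because~$\theta y\notin\Lambda$.

For~$x\in\Lambda$, set~$b=\sum_{w\in\Z^d}K_{x,w}\lambda_wG^\lambda(x,w)$ and~$b'=\sum_{w\in\Lambda}K_{x,w}\lambda_wF^\lambda(x,w)$, so that~$b\ge b'\ge 0$. By~\eqref{eq:ODE},
\[
\frac{\partial E^\lambda(x)}{\partial\lambda_x}=\sum_{w\in\Lambda}K_{x,w}\lambda_wE^\lambda(w)+\sum_{w\notin\Lambda}K_{x,w}D^\lambda(w)-b\,E^\lambda(x)-(b-b')F^\lambda(x,y)\,.
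\]
Whenever~$E^\lambda(x)\ge 0$, the last three terms are non-positive, and therefore
\begin{equation}\tag{$\star$}
\frac{\partial E^\lambda(x)}{\partial\lambda_x}\le\beta|J|\,\max_{w\in\Lambda}E^\lambda(w)\,.
\end{equation}

Write~$|\lambda|=\sum_{v\in\Lambda}\lambda_v$, and let~$M(R)$ be the supremum of~$\max\{E^\lambda(x),0\}$ over all~$x\in\Lambda$ and all~$\lambda$ with~$|\lambda|\le R$. The function~$M$ is non-decreasing and at most~$1$. Consider~$x$ and~$\lambda$ with~$|\lambda|\le R$ and~$E^\lambda(x)>0$. Decrease the coordinate~$\lambda_x$, keeping the others fixed, down to the first value~$\ell_0$ at which~$E^\lambda(x)$ vanishes. Such a value exists by the second boundary condition. Integrating~$(\star)$ over this segment gives
\[
E^\lambda(x)\le\beta|J|\int_{\ell_0}^{\lambda_x}M(|\lambda|-\lambda_x+\ell)\,d\ell\le\beta|J|\int_0^RM(\ell)\,d\ell\,.
\]
Thus~$M(R)\le\beta|J|\int_0^RM(\ell)\,d\ell$ for all~$R\ge 0$. By iteration, $M(R)\le(\beta|J|R)^m/m!$ for every~$m$. Hence~$M$ vanishes, as claimed.
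\end{proof}

\subsection{The topological hypothesis for monotone couplings}\label{sub:main}

Proposition~\ref{prop:images} bounds the cost of passing to a finite box, where the derivative in~$\beta$ can be controlled as in~\cite{Sok79}. The two errors are measured by
\[
g_\beta(n)\coloneqq\sup_{x\notin\Lambda_n}G_\beta(x)\qquad\text{and}\qquad B_\beta(n)\coloneqq\sum_{x\in\Lambda_n}G_\beta(x)^2\,.
\]

\begin{thm}\label{thm:main}
Consider the Ising model on~$\Z^d$ with monotone couplings and no magnetic field.
\begin{enumerate}
\item[(i)] For all~$0<\beta'\le\beta$ and~$n\ge 0$,
\[
0\le\psi'(\beta')-\psi'(\beta)\le d\,|J|\,g_\beta(n)+\tfrac12|J|^2(\beta-\beta')\,B_\beta(2n)\,.
\]
\end{enumerate}
Assume in addition that~$G_{\beta_0}(x)=O(|x|^{-\kappa})$ for some~$\beta_0>0$ and~$0<\kappa<d/2$. Then:
\begin{enumerate}
\item[(ii)] The energy~$\psi'$ is H\"older continuous on~$(0,\beta_0]$ with exponent~$\kappa/(d-\kappa)$.
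\item[(iii)] If~$\kappa>d/4$, then~$(\mathrm{T}_p)$ holds for all~$p\ge 4$ at every~$\beta\in(0,\beta_0]$, and so does Hypothesis~\ref{th}.
\item[(iv)] If~$\kappa\ge d/3$, then~$(\mathrm{T}_3)$ also holds at every~$\beta\in(0,\beta_0]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let~$x\in\Lambda_n$ and~$0\le b\le\beta$. By~\eqref{eq:Leb} and Griffiths' inequalities,
\begin{align*}
\frac{d}{db}\langle\omega_0\omega_x\rangle_{\Lambda_n,b}&\le\sum_{v,w\in\Lambda_n}J_{w-v}\,G_\beta(v)\,G_\beta(w-x)\\
&\le\frac12\sum_{v,w\in\Lambda_n}J_{w-v}\big(G_\beta(v)^2+G_\beta(w-x)^2\big)\le|J|\,B_\beta(2n)\,.
\end{align*}
The images of the origin under~$\Theta_n$ are the points~$\pm(2n+1)e_i$, and~$\pm(2n+1)e_i-x$ lies outside~$\Lambda_n$. Hence Proposition~\ref{prop:images} gives
\[
G_\beta(x)\le\langle\omega_0\omega_x\rangle_{\Lambda_n,\beta}+2d\,g_\beta(n)\le G_{\beta'}(x)+(\beta-\beta')|J|\,B_\beta(2n)+2d\,g_\beta(n)\,.
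\]
For~$x\notin\Lambda_n$, the inequality between the outer terms is immediate, as~$G_\beta(x)\le g_\beta(n)$. Multiplying it by~$J_x/2$, summing over~$x$ and using~\eqref{eq:energy}, we obtain~(i).

Under the additional assumption, $g_\beta(n)=O(n^{-\kappa})$ and~$B_\beta(2n)=O(n^{d-2\kappa})$, uniformly in~$\beta\le\beta_0$ and~$n\ge 1$. For~$t=\beta-\beta'>0$, choose~$n=\lceil t^{-1/(d-\kappa)}\rceil$. Both terms in~(i) are then~$O(t^{\kappa/(d-\kappa)})$, which is~(ii). This exponent exceeds~$1/3$ when~$\kappa>d/4$, and is at least~$1/2$ when~$\kappa\ge d/3$. Points~(iii) and~(iv) now follow from Lemma~\ref{lem:crit}.
\end{proof}

At~$\beta=\beta_0$, the assertions~$(\mathrm{T}_p)$ concern ordinary two-sided derivatives, although nothing was assumed about larger values of~$\beta$.

\subsection{Nearest neighbour and power law models}\label{sub:Ising}

We go through the models of Example~\ref{ex:models} in turn.

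\subsubsection*{Power law couplings}
Let~$h=0$ and~$r<d$. By Proposition~\ref{prop:IR}(ii), Theorem~\ref{thm:main} applies with~$\beta_0=\beta_c$ and any~$\kappa\in(0,d/2)$ such that~$\kappa\le d-r$. We can take~$\kappa>d/4$ when~$r<3d/4$. Therefore, Hypothesis~\ref{th} holds at every~$\beta\le\beta_c$ in the following cases:
\[
d=1\text{ and }\rho<3/4\,;\qquad d=2\text{ and }\rho<3/2\,;\qquad d\ge 3\text{ and any }\rho>0\,.
\]
If~$r\le 2d/3$, which is automatic for~$d\ge 3$, then~$(\mathrm{T}_p)$ holds at these points for all~$p\ge 3$.

In the remaining cases, the couplings are nearest neighbour.

\subsubsection*{Away from the critical point}
By~\cite[Section~4.4 and Theorem~4.6]{CD}, both~$\psi$ and~$\sigma$ are smooth at corresponding points if~$h\neq 0$, if~$d=1$, or if~$\beta\neq\beta_c$. Every~$(\mathrm{T}_p)$ then holds. For~$h=0$, $d\ge 3$ and~$\beta>\beta_c$, this result rests on the exponential decay of truncated correlations~\cite{DGR20}. That paper is written for isotropic couplings; we quote the consequence in the generality in which~\cite{CD} states it, and do not use it for~$\beta\le\beta_c$. We now set~$h=0$.

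\subsubsection*{Dimension two}
By Onsager's formula~\cite{Ons44}, the difference~$\psi'(\beta_c-t)-\psi'(\beta_c)$ is of exact order~$t\log(1/t)$ as~$t\downarrow 0$. Lemma~\ref{lem:crit}(ii) gives~$(\mathrm{T}_p)$ at~$\beta_c$ for all~$p\ge 3$. As observed in~\cite{CD}, the function~$\sigma$ is twice differentiable at~$\psi'(\beta_c)$, while~$\psi$ is not twice differentiable at~$\beta_c$. Thus~$(\mathrm{T}_2)$ fails.

\subsubsection*{Isotropic couplings in dimension~$d\ge 3$}
Since~$d-2\ge d/3$, Proposition~\ref{prop:IR}(ii) allows us to take~$\beta_0=\beta_c$ and~$\kappa=d/3$ in Theorem~\ref{thm:main}. This proves~\eqref{eq:half}, as well as~$(\mathrm{T}_p)$ for all~$p\ge 3$ and~$\beta\le\beta_c$.

\subsubsection*{Anisotropic couplings in dimension~$d\ge 3$}
The pointwise bound of Proposition~\ref{prop:IR}(ii) uses diagonal reflections, which are no longer symmetries. We replace it by the two estimates
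\begin{equation}\label{eq:aniso}
B_{\beta_c}(n)=O(n)\qquad\text{and}\qquad\liminf_{n\to\infty}\,n\,g_{\beta_c}(n)<\infty\,.
\end{equation}
In their proof, $\beta$ lies in~$[\beta_c/2,\beta_c)$ and all constants are independent of~$\beta$. Bounds on finite sums of correlations then extend to~$\beta_c$ by left-continuity.

Split the integral in Proposition~\ref{prop:IR}(i) at~$|k|=1/n$. The low frequencies contribute a function bounded by~$O(n^{2-d})$. By Parseval's identity, the high frequencies contribute a function whose squared~$\ell^2$-norm is~$O(\int_{|k|>1/n}|k|^{-4}dk)=O(n)$, the integral being taken within~$[-\pi,\pi]^d$. Hence~$B_\beta(n)=O(n^{4-d}+n)=O(n)$, which is the first estimate.

For the second one, let~$\Phi_N$ be the Fej\'er kernel, which satisfies~$0\le\Phi_N\le N$ and~$\int_{-\pi}^\pi\Phi_N=2\pi$. As~$d\ge 3$, the integral of~$|k|^{-2}$ over all coordinates other than~$k_i$ is~$O(\log(2\pi/|k_i|))$. Therefore,
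\[
\sum_{|m|<N}\Big(1-\frac{|m|}{N}\Big)G_\beta(me_i)=\int\Phi_N(k_i)\,\widehat G_\beta(k)\,\frac{dk}{(2\pi)^d}\le C\int_{-\pi}^\pi\Phi_N(k_i)\log\frac{2\pi}{|k_i|}\,dk_i=O(\log N)\,,
\]
where the last step follows by splitting at~$|k_i|=1/N$. Next, Lemma~\ref{lem:mirror} with~$\lambda\equiv 1$ and~$y$ adjacent to the hyperplane shows that~$G_{\beta_c}(x)$ is non-increasing in each~$|x_i|$. It follows that~$g_{\beta_c}(n)\le\sum_iG_{\beta_c}(ne_i)$, and so
\[
\sum_{1\le n\le N/2}g_{\beta_c}(n)=O(\log N)\,.
\]
This would be impossible if~$n\,g_{\beta_c}(n)$ tended to infinity, and~\eqref{eq:aniso} is proved.

Now pick~$n_j\uparrow\infty$ with~$g_{\beta_c}(n_j)=O(1/n_j)$, and set~$t_j=n_j^{-2}$. For any~$\beta\le\beta_c$, Theorem~\ref{thm:main}(i) gives
\begin{equation}\label{eq:seq}
\psi'(\beta-t_j)-\psi'(\beta)=O(1/n_j+t_jn_j)=O(t_j^{1/2})\,.
\end{equation}
By Lemma~\ref{lem:crit}(ii), the assertion~$(\mathrm{T}_p)$ holds at~$\beta$ for all~$p\ge 3$.

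\subsubsection*{The specific heat exponent}
Let~$d\ge 3$. Suppose that~$-\psi''(\beta_c-t)\ge t^{-1/2-\varepsilon}$ for some~$\varepsilon\in(0,1/2)$ and all small~$t>0$. Integration then gives~$\psi'(\beta_c-t)-\psi'(\beta_c)\ge t^{1/2-\varepsilon}$, which contradicts~\eqref{eq:seq}. Consequently,
\[
\liminf_{\beta\uparrow\beta_c}\frac{\log|\psi''(\beta)|}{-\log(\beta_c-\beta)}\le\frac12\,.
\]
In dimension three, this is the announced bound~$\alpha\le 1/2$, in a form which does not presuppose that the exponent exists.

\medskip

Finally, we may allow some of the~$J_{e_i}$ to vanish. The system then splits into independent copies of a model of lower dimension. It has the same pressure as that model, and hence the same~$\sigma$, which is determined by~$\psi$ through Legendre duality~\cite[Proposition~3.2 and Lemma~4.1]{CD}. Taken together, these cases give the following result.

\begin{thm}\label{thm:Ising}
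Let~$d\ge 1$, and consider the nearest neighbour Ising model on~$\Z^d$ with couplings~$J_{e_1},\dots,J_{e_d}\ge 0$, not all zero, and any~$h\in\R$. For every~$\beta>0$ and every~$p\ge 3$, the pressure is~$p$ times differentiable at~$\beta$ if and only if~$\sigma$ is~$p$ times differentiable at~$\psi'(\beta)$. In particular, the topological hypothesis holds in every dimension, both for smoothness and for analyticity. The equivalence fails for~$p=2$ at the critical point of the planar model.\qed
\end{thm}

\medskip

Some questions are not answered by these arguments. Like~\cite[Theorem~4.6]{CD}, Theorem~\ref{thm:Ising} is an equivalence, and it does not determine the order of the transition for~$d\ge 3$. The bound~\eqref{eq:half} concerns the high temperature side only, and is not expected to be sharp, the predicted value of~$\alpha$ on~$\Z^3$ being close to~$0.11$. For power law couplings, we have treated neither the range~$\beta>\beta_c$ nor the critical point when~$d\le 2$ and~$\rho\ge 3d/4$.

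\end{document}
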